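# A short proof of Leitner's formulas for Virasoro correlators on hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leitner proved that Virasoro $N$-point functions on a hyperelliptic curve are sums over graphs with polynomial "regular parts", and she computed the two-point function explicitly. We give a closed formula for the regular parts. The graph expansion is then the expansion of an exponential, and polynomiality follows from one factorization, without induction. We also derive the two-point formula, with all its correction terms and degree bounds.

## 1. Known results and what is new

The main results of [L1] are the graph representation (Theorem 3 there, Theorem A below) and the two-point formula (Theorem 2 there, Theorem B below).

The simplest earlier proof of Theorem A that I know is Leitner's. It defines the regular parts recursively. A first induction, using edge contraction and a case distinction for isolated vertices, removes their poles on the diagonals. A second induction removes their poles at the branch points. The contraction argument reappears for the torus in [L2, Theorem 3]. Theorem B is proved in [L1] by a term-by-term computation of several pages.

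Related graph expansions for vertex operator algebras are due to Hurley and Tuite in genus 0 and 1 [HT], Gilroy and Tuite in genus 2 [GT], and Tuite and Welby in higher genus [TW]. They express the correlators through derivatives of the partition function. Their proofs require Zhu recursion and, in positive genus, differential equations in the moduli.

This paper contributes the following.

1. **A closed formula for the regular parts.** This is (2) below, which to my knowledge is new.
2. **A direct proof of Theorem A.** Both inductions and the contraction bijections disappear. The one new idea is a change of variables, after which the only possible double pole is multiplied by two factors that vanish on the diagonal.
3. **A short proof of Theorem B.** As in [L1], we check poles and growth. A factorization of monomials replaces the fourth-order expansions in $\sqrt{x_1x_2}$, and the pole computation becomes two congruences.

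The field $\vartheta$, the kernel $K$, their operator product expansion and the use of symmetry at the diagonal come from [L1]. Everything we need about them is proved here. Exponentiating cycles and paths is standard; see [T] for partial permutations. The polarization $\tilde p$ is Klein's, up to normalization; see [BEL]. We do not treat the application to the $(2,5)$ minimal model in [L1].

## 2. Statements

Let $X$ be the compact Riemann surface of
$$y^2=p(x)=a_0x^n+a_1x^{n-1}+\dots+a_n,$$
where $p$ has simple zeros and degree $n\in\{2g+1,2g+2\}$, with $g\ge1$. Let $U\subset X$ be the part where $x$ is finite. A subscript $i$ means evaluation at $P_i=(x_i,y_i)$, and $x_{12}=x_1-x_2$. Unless variables are specified, *polynomial* means polynomial in all the $x_i,y_i$.

We use only the following standard properties of the Virasoro field $T$, of central charge $c\in\mathbb C$, in a state $\langle\ \rangle$. Put $Z=\langle1\rangle$.

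* **(H1)** In local coordinates, the correlators $\langle T(z_1)\cdots T(z_N)\rangle$ are symmetric and meromorphic, with poles only on the diagonals $P_i=P_j$. Inserting the field $1$ changes nothing.
* **(H2)** $T(z)=(dw/dz)^2\,T(w)+\frac c{12}\{w,z\}$, where $\{w,z\}=w'''/w'-\frac32(w''/w')^2$.
* **(H3)** $\displaystyle T(z_1)T(z_2)\sim\frac{c/2}{(z_1-z_2)^4}+\frac{T(z_1)+T(z_2)}{(z_1-z_2)^2}$.

Here $\sim$ means that the difference of the two sides, inside any correlator with further $T$'s, is holomorphic near each *generic* point of the diagonal $P_1=P_2$. Generic means that all points lie in $U$, all $y_i\ne0$, and no other points coincide.

Put
$$\vartheta=p\,T(x)-\frac c{32}\frac{p'^2}{p},\qquad K_{ij}=K(P_i,P_j)=\frac14\Big(\frac{y_i+y_j}{x_i-x_j}\Big)^2\quad(i\ne j),\qquad K_{ii}=0 .$$

Let $\mathcal G_N$ be the set of directed graphs on $\{1,\dots,N\}$ with no edge $i\to i$ and with at most one incoming and one outgoing edge at each vertex. Their components are isolated vertices, paths, and cycles of length at least two. A vertex is *initial* if it has an outgoing edge but no incoming edge.

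**Theorem A.** *There is a symmetric multilinear map $\langle\ \rangle_r$, unchanged by inserting $1$ and with $\langle1\rangle_r=Z$, such that every $\langle\vartheta_1\cdots\vartheta_N\rangle_r$ is a polynomial and*
$$\Big\langle\prod_{i=1}^Np_iT(x_i)\Big\rangle=\sum_{\Gamma\in\mathcal G_N}\Big(\frac c2\Big)^{\#\text{cycles}}\prod_{(i\to j)\in\Gamma}K_{ij}\ \Big\langle\prod_{k\text{ initial}}\vartheta_k\prod_{l\text{ isolated}}p_lT(x_l)\Big\rangle_r. \tag{1}$$
*Explicitly, let $\varepsilon_1,\dots,\varepsilon_N$ be commuting variables with $\varepsilon_i^2=0$. Then $\langle\vartheta_1\cdots\vartheta_N\rangle_r$ is the coefficient of $\varepsilon_1\cdots\varepsilon_N$ in*
$$\Phi=\det(\delta_{ij}-t_iK_{ij})^{c/2}\,\Big\langle\prod_i(1+t_i\vartheta_i)\Big\rangle,\qquad t_i=\frac{\varepsilon_i}{1+\sum_jK_{ij}\varepsilon_j}. \tag{2}$$

All power series in the $\varepsilon_i$ terminate, so no question of convergence arises.

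To state the two-point formula, define linear maps $q\mapsto\tilde q$ and $q\mapsto Dq$ on $\mathbb C[x]$ by
$$\widetilde{x^m}=\tfrac12(x_1^kx_2^l+x_1^lx_2^k),\qquad Dx^m=kl\,x^{m-2},\qquad k=\lfloor m/2\rfloor,\quad l=\lceil m/2\rceil .$$
Thus $\tilde q$ is symmetric and $\tilde q(x,x)=q(x)$. A polynomial with a negative degree bound is understood to be zero.

**Theorem B.** *Let $n=2g+1$ and $Z\ne0$. Put*
$$\Theta=4\langle\vartheta\rangle,\qquad W=p_1p_2\big(\langle T(x_1)T(x_2)\rangle-Z^{-1}\langle T(x_1)\rangle\langle T(x_2)\rangle\big).$$

*(i) $\Theta=A(x)+yB(x)$ for polynomials $A,B$ with $\deg A\le n-2$ and $\deg B\le g-3$. The coefficient of $x^{n-2}$ in $A$ is $A_0=-\frac c8(n^2-1)a_0Z$.*

*(ii) $W=O(x_1^{n-3})$ as $x_1\to\infty$.*

*(iii) Put $Q=\frac14A+\frac{cZ}8Dp$ and*
$$M_{ij}=\tfrac12a_0x_i^{g-1}x_j^g+x_i^{g-2}\big(\tfrac32a_0x_j^{g+1}+a_1x_j^g+\tfrac12a_2x_j^{g-1}\big).$$
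*Then $W=R-V+F$, where*
$$R=\frac{cZ}4\,\frac{p_1p_2+y_1y_2\tilde p}{x_{12}^4}+\frac{cZ}{32}\,\frac{p_1'p_2'}{x_{12}^2}+\frac{y_1y_2\tilde Q}{x_{12}^2}+\frac{p_1\Theta_2+p_2\Theta_1+(y_1B_2+y_2B_1)\tilde p}{8x_{12}^2},$$
$$V=\frac{a_0}8\big(x_1^{n-2}\Theta_2+x_2^{n-2}\Theta_1-A_0x_1^{n-2}x_2^{n-2}\big)+\frac18\big(y_1B_2M_{12}+y_2B_1M_{21}\big),$$
*and $F=\sum_{e_1,e_2\in\{0,1\}}y_1^{e_1}y_2^{e_2}F_{e_1e_2}(x_1,x_2)$ is a symmetric polynomial depending on the state. The degree of $F_{e_1e_2}$ in $x_i$ is at most $n-3$ if $e_i=0$, and at most $g-3$ if $e_i=1$. In particular, $W-R$ is regular on $U^2$.*

**Comparison with the notation of [L1].** There $f=4K$, $\Theta^{[1]}=-\frac c8\Pi=A$ and $\Theta^{[y]}=B$. Write $q=q^{[1]}+xq^{[x]}$ with $q^{[1]},q^{[x]}$ even, and evaluate these at $s=\sqrt{x_1x_2}$. On monomials one sees that
$$\tilde q=q^{[1]}+\frac{x_1+x_2}2\,q^{[x]},\qquad 4\widetilde{Dq}=q^{[1]\prime\prime}+\frac{q^{[1]\prime}}s+\frac{x_1+x_2}2\Big(q^{[x]\prime\prime}+\frac{3q^{[x]\prime}}s\Big).$$
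So our $R$ is exactly Leitner's: its $\tilde Q$ term collects the fourth, seventh and eighth lines of her formula. Multiplying out $-V$ gives her correction terms.

## 3. Preliminaries

We use two elementary facts.

**(S)** *A holomorphic function that is symmetric in $P_1,P_2$ and vanishes on the diagonal vanishes there to second order.* Indeed, it is even in $z_1-z_2$ for fixed $z_1+z_2$.

**(P)** *Suppose a meromorphic function on $X^N$ is holomorphic on $U^N$ off the diagonals and at their generic points. Then it is a polynomial.* A polar set has pure codimension one, so the function is holomorphic on $U^N$. Split it into even and odd parts under each $y_i\mapsto-y_i$. Each part is a product of some $y_i$ with an entire function of $x_1,\dots,x_N$. That entire function has at worst poles at infinity, so it is a polynomial.

Let $\psi$ be a combination of $T$ and $1$ with locally holomorphic coefficients, and let $L(P_1,P_2)$ have at most a double pole on the diagonal. Call $(\psi,L)$ a *Virasoro pair* if
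$$\psi_1\psi_2\sim\tfrac c2L^2+L(\psi_1+\psi_2). \tag{3}$$
By (H3), $(T(x),x_{12}^{-2})$ is a Virasoro pair.

**Lemma 1.** *If $(\psi,L)$ is a Virasoro pair and $h(P,P')$ is symmetric and holomorphic, then $\big(\psi(P)-\frac c2h(P,P),\ L+h\big)$ is a Virasoro pair.*

*Proof.* Write $h_{ij}=h(P_i,P_j)$. Up to holomorphic terms, the left side of (3) is unchanged and the right side changes by $\frac c2L\,(2h_{12}-h_{11}-h_{22})$. This is holomorphic by (S). ∎

The lemma is local. Its proof also applies when $h$ depends holomorphically on the other points and polynomially on commuting nilpotent parameters.

**Lemma 2.** *On $U^N$, the $K_{ij}$ and the correlators of $\vartheta$ have poles only on the diagonals. Moreover, $(\vartheta,K)$ is a Virasoro pair.*

*Proof.* The identity
$$\frac{y_1+y_2}{x_{12}}=\frac{(p_1-p_2)/x_{12}}{y_1-y_2}$$
shows that $K_{12}$ is holomorphic unless $P_1=P_2$.

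The form $du=dx/y$ is holomorphic and nowhere zero on $U$. So $u$ is a local coordinate everywhere on $U$, including the branch points. The first three $u$-derivatives of $x$ are $y$, $p'/2$ and $yp''/2$. Hence $\{x,u\}=\frac12p''-\frac38p'^2/p$, and (H2) gives $\vartheta=T(u)-\frac c{24}p''$. The first claim now follows from (H1).

Apply Lemma 1 to $(T(x),x_{12}^{-2})$ with $h=(y_1-y_2)^2/(4y_1y_2x_{12}^2)$, whose diagonal value is $p'^2/(16p^2)$. The resulting pair is $(\vartheta/p,\ K/(y_1y_2))$. Multiplying its relation (3) by $p_1p_2$ gives
$$\vartheta_1\vartheta_2\sim\tfrac c2K_{12}^2+K_{12}\Big(\frac{y_2}{y_1}\vartheta_1+\frac{y_1}{y_2}\vartheta_2\Big).$$
By (S), the last bracket may be replaced by $\vartheta_1+\vartheta_2$. ∎

## 4. Proof of Theorem A

Define $\langle\prod_{i\in I}\vartheta_i\rangle_r$ to be the coefficient of $\prod_{i\in I}\varepsilon_i$ in $\Phi$. This is symmetric and equals $Z$ for $I=\emptyset$. It does not depend on the points outside $I$, because setting $\varepsilon_k=0$ deletes $P_k$ from (2). Ignore insertions of $1$ and extend multilinearly to the span of $1$ and $T$. The theorem imposes no condition on other fields, so for them we may use any linear projection onto this span.

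Give a directed path or cycle the *weight* $\prod_{\text{vertices}}t_i\prod_{\text{edges}}K_{ij}$. Since $t_i^2=0$, any product of weights that repeats a vertex is zero. The total weight of all directed cycles is therefore
$$C=\sum_{m\ge1}\tfrac1m\operatorname{tr}\big[(t_iK_{ij})^m\big]=-\log\det(\delta_{ij}-t_iK_{ij}).$$
Thus our definition reads
$$\Big\langle\exp\sum_i\varepsilon_i\vartheta_i\Big\rangle_r=\Phi=\Big\langle\exp\Big(\sum_it_i\vartheta_i-\tfrac c2C\Big)\Big\rangle. \tag{4}$$

**The graph expansion.** Multiply (4) by the scalar $\exp\big(\frac c2C+\sum_it_i(p_iT(x_i)-\vartheta_i)\big)$ to get
$$\Big\langle\exp\sum_it_ip_iT(x_i)\Big\rangle=\Big\langle\exp\Big(\tfrac c2C+\sum_i(\varepsilon_i-t_i)\vartheta_i+\sum_it_ip_iT(x_i)\Big)\Big\rangle_r. \tag{5}$$
By (2), $\varepsilon_i=t_i+t_i\sum_jK_{ij}\varepsilon_j$. Iterating this shows that $\varepsilon_i-t_i$ is the total weight of the paths with initial vertex $i$.

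So the three terms in the right-hand exponent of (5) list the cycles, the paths and the isolated vertices, each with the factor it carries in (1). The exponential sums over their vertex-disjoint unions. The monomials $\prod_{i\in I}t_i$ are linearly independent, since their lowest terms are $\prod_{i\in I}\varepsilon_i$. Comparing coefficients of $t_1\cdots t_N$ gives (1).

**Polynomiality.** By Lemma 2, (P) and symmetry, it suffices to show that $\Phi$ is holomorphic near a generic point of $P_1=P_2$. For $N\le1$ there is nothing more to check.

Sum the paths through the other vertices:
$$h(P,P')=\sum_{m\ge1}\ \sum_{i_1,\dots,i_m\ge3}K(P,P_{i_1})\,t_{i_1}K_{i_1i_2}t_{i_2}\cdots t_{i_m}\,K(P_{i_m},P').$$
This is symmetric, and holomorphic near our point. Sorting the cycles by which of the vertices $1,2$ they contain gives
$$C=C_0+t_1h_{11}+t_2h_{22}+t_1t_2(K_{12}+h_{12})^2,$$
where $C_0$ sums the cycles containing neither. Put
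$$\psi_i=\vartheta_i-\tfrac c2h_{ii},\qquad L=K_{12}+h_{12},\qquad Y=\exp\Big(\sum_{k\ge3}t_k\vartheta_k-\tfrac c2C_0\Big).$$
Then (4) becomes
$$\Phi=\Big\langle\Big(1+t_1\psi_1+t_2\psi_2+t_1t_2\big(\psi_1\psi_2-\tfrac c2L^2\big)\Big)Y\Big\rangle. \tag{6}$$

By Lemmas 1 and 2, $(\psi,L)$ satisfies (3) when $t_3,\dots,t_N$ are treated as parameters. Their actual values are holomorphic near our point, so (3) remains true after substituting them.

For $i=1,2$, put $\phi_i=\langle\psi_iY\rangle$ and $b_i=(1+\sum_{k\ge3}K_{ik}\varepsilon_k)^{-1}$. These are holomorphic near our point, with $\phi_1=\phi_2$ and $b_1=b_2$ on the diagonal. By (2),
$$t_i=b_i\varepsilon_i-K_{12}b_i^2\varepsilon_1\varepsilon_2\quad(i=1,2),\qquad t_1t_2=b_1b_2\varepsilon_1\varepsilon_2 .$$
In particular, $t_1t_2$ is holomorphic. Inserting (3) into (6) now gives
$$\begin{aligned}\Phi&\sim t_1\phi_1+t_2\phi_2+t_1t_2K_{12}(\phi_1+\phi_2)\\&\sim-\varepsilon_1\varepsilon_2\,K_{12}\,(b_1-b_2)\,(b_1\phi_1-b_2\phi_2).\end{aligned}$$
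Both brackets vanish on the diagonal, so they cancel the double pole of $K_{12}$. ∎

## 5. Proof of Theorem B

Call a function *small* if it is $O(x_1^{n-3})=O(x_1^{2g-2})$ as $x_1\to\infty$ with $P_2$ fixed. Since $y_1$ has the half-integral order $g+\frac12$, for $\alpha,\beta\in\mathbb C[x]$ we have
$$\alpha(x_1)+y_1\beta(x_1)\text{ is small}\iff\deg\alpha\le n-3\ \text{ and }\ \deg\beta\le g-3. \tag{7}$$

**Parts (i) and (ii).** In the coordinate $w=x^{-1/2}$ at infinity, (H2) reads $T(x)=\frac c{32}x^{-2}+\frac14x^{-3}T(w)$. So inside any correlator with the other points fixed,
$$\vartheta=-\tfrac c{32}(n^2-1)a_0x^{n-2}\cdot1+O(x^{n-3}).$$
By Theorem A with $N=1$, $\Theta$ is a polynomial, so (7) gives (i). Multiples of the field $1$ cancel in
$$W=\langle\vartheta_1\vartheta_2\rangle-Z^{-1}\langle\vartheta_1\rangle\langle\vartheta_2\rangle,$$
which gives (ii).

**Part (iii): poles.** Write $\equiv$ for equality modulo polynomials, and $K=K_{12}$. For $N=2$, the coefficient of $\varepsilon_1\varepsilon_2$ in (2) is $\langle\vartheta_1\vartheta_2\rangle-K\langle\vartheta_1+\vartheta_2\rangle-\frac{cZ}2K^2$. It is a polynomial, so
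$$W\equiv\tfrac{cZ}2K^2+\tfrac14K(\Theta_1+\Theta_2). \tag{8}$$

By (S) and (P), a symmetric polynomial multiplying $K$ may be replaced, modulo polynomials, by any other with the same diagonal values. The same holds for a symmetric polynomial in $x_1,x_2$ alone multiplying $x_{12}^{-2}$.

The factorization $x_1^m+x_2^m-2\widetilde{x^m}=(x_1^k-x_2^k)(x_1^l-x_2^l)$ shows that
$$p_1+p_2=2\tilde p+x_{12}^2H,$$
where $H\in\mathbb C[x_1,x_2]$ is symmetric and $H(x,x)=Dp$. Substitute this into
$$(y_1+y_2)^4=8p_1p_2+4y_1y_2(p_1+p_2)+(p_1-p_2)^2$$
and divide by $16x_{12}^4$. Replacing $H$ by $\widetilde{Dp}$, and $(p_1-p_2)^2/x_{12}^2$ by $p_1'p_2'$, gives
$$K^2\equiv\frac{p_1p_2+y_1y_2\tilde p}{2x_{12}^4}+\frac{y_1y_2\widetilde{Dp}}{4x_{12}^2}+\frac{p_1'p_2'}{16x_{12}^2}. \tag{9}$$

In $K(\Theta_1+\Theta_2)$, first replace $\Theta_1+\Theta_2$ by $2\tilde A+y_1B_2+y_2B_1$. Then use $K\equiv(y_1y_2+\tilde p)/(2x_{12}^2)$, multiply out, and replace $2\tilde p\tilde A$ by $p_1A_2+p_2A_1$. This gives
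$$K(\Theta_1+\Theta_2)\equiv\frac{2y_1y_2\tilde A+p_1\Theta_2+p_2\Theta_1+(y_1B_2+y_2B_1)\tilde p}{2x_{12}^2}. \tag{10}$$

Equations (8)–(10) say that $W\equiv R$. Also $V$ is a polynomial, since $B=0$ when $g\le2$. Hence $F=W-R+V$ is a symmetric polynomial.

**Part (iii): degrees.** By (ii), (7) for both signs of $y_2$, and symmetry, it remains to show that $R-V$ is small.

The coefficient of $x^{n-2}$ in $Dp$ is $g(g+1)a_0=\frac14(n^2-1)a_0$, so (i) gives $\deg Q\le2g-2$. Thus $\tilde Q=O(x_1^{g-1})$. Since also $\tilde p=O(x_1^{g+1})$, the first three terms of $R$ are small. The rest of $8(R-V)$ is
$$\begin{aligned}&\Theta_2\Big(\frac{p_1}{x_{12}^2}-a_0x_1^{n-2}\Big)+\frac{p_2\Theta_1}{x_{12}^2}-a_0x_2^{n-2}\big(\Theta_1-A_0x_1^{n-2}\big)\\&\qquad+y_2B_1\Big(\frac{\tilde p}{x_{12}^2}-M_{21}\Big)+y_1B_2\Big(\frac{\tilde p}{x_{12}^2}-M_{12}\Big).\end{aligned}$$
The three terms on the first line are small, by inspection and (i). The fourth is $O(x_1^{g-3}x_1^{g+1})$, so it is small too. For the fifth, multiply
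$$\tilde p=\tfrac12a_0x_2^g\,x_1^{g+1}+\big(\tfrac12a_0x_2^{g+1}+a_1x_2^g+\tfrac12a_2x_2^{g-1}\big)x_1^g+O(x_1^{g-1})$$
by $x_{12}^{-2}=x_1^{-2}+2x_2x_1^{-3}+O(x_1^{-4})$. The product is $M_{12}+O(x_1^{g-3})$, so the fifth term is small as well. ∎

## References

[BEL] V. M. Buchstaber, V. Z. Enolski, D. V. Leykin, *Multi-dimensional sigma-functions*, arXiv:1208.0990.

[GT] T. Gilroy, M. P. Tuite, *Genus two Virasoro correlation functions for vertex operator algebras*, arXiv:1612.02060.

[HT] D. Hurley, M. P. Tuite, *Virasoro correlation functions for vertex operator algebras*, arXiv:1111.2170.

[L1] M. Leitner, *Virasoro correlation functions on hyperelliptic Riemann surfaces*, Lett. Math. Phys. **103** (2013), 701–728; arXiv:1011.1632. Theorem numbers refer to the arXiv text.

[L2] M. Leitner, *The (2,5) minimal model on genus two surfaces*, arXiv:1801.08387.

[T] M. P. Tuite, *Some generalizations of the MacMahon Master Theorem*, arXiv:1111.4047.

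[TW] M. P. Tuite, M. Welby, *Genus g Virasoro correlation functions for vertex operator algebras*, arXiv:2503.05553.
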